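\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\title{Exact smoothness of Dunkl intertwining measures\\ via gamma convolutions}
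\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a finite real reflection group $W$ and any complex multiplicity $k$ for
which Dunkl's intertwining operator exists, we compare its representing
distribution $\mu_x$ with an explicit convolution $\sigma_x$ of gamma laws
along the roots. We prove that the $W$-orbits of $\mu_x$ and $\sigma_x$
generate the same module over the finite measures, with bounds independent of
$x$. The two therefore have comparable Lebesgue, Sobolev and Besov norms. We
deduce a necessary and sufficient condition on $(k,x)$ for absolute continuity,
and the critical order of smoothness in $L^p$ for $1\le p\le\infty$. For
$k\ge0$ we also find the logarithmic factor at the critical order.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Dunkl kernel, intertwining operator, measure
algebra, Besov spaces, multivariate splines.

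\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 33C52. Secondary 43A10, 46E35, 41A15.

\section{Introduction}\label{sec:intro}

On the line, the Dunkl intertwining operator with multiplicity $k>0$ averages
over $[-x,x]$ against a multiple of $(x-y)^{k-1}(x+y)^k$. The worst singularity
lies at $y=x$ and is that of a gamma density of shape $k$. The next case is
$S_3$ acting on the plane $u_1+u_2+u_3=0$, with $x=(1,0,-1)$. There the average
is taken against a probability measure $\mu_x$ on a regular hexagon, which is
known to have an integrable density. For which $k$ is this density square
integrable, or continuous on the plane, or of class $C^1$?

The answers are $k>1/3$, $k>2/3$ and $k>1$. They are the same as for the law
$\sigma_x$ of
\[
 \sum_{i<j}\Gamma_{ij}\,(s_{ij}x-x),
\]
where the $s_{ij}$ are the transpositions and the $\Gamma_{ij}$ are independent
gamma variables of shape $k$. We prove such a comparison for every finite
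reflection group, uniformly in $x$ up to and on the reflecting hyperplanes, and
for all the usual translation-invariant norms at once. It sharpens the absolute
continuity theorem of Jiang, Jing, Liu and Wang \cite[Theorem~1.1]{JJLW} to an
exact description of the smoothness of $\mu_x$.

The proof reads the eigenvalue equations of the Dunkl kernel as equations for
the $\mu_{wx}$. Near a face of the orbit polytope they reduce $\mu_x$ to a root
system of smaller rank. Away from the vertices they form a Volterra system,
which carries this information to the whole polytope. Positivity is not used,
so the comparison holds for all complex multiplicities for which the
intertwiner exists.

\subsection{Background}\label{sec:background}

The operators, the intertwiner and the kernel are due to Dunkl \cite{D89,D91}.
For $k\ge0$, R\"osler \cite{R99} represented the intertwiner by probability
measures $\mu_x$, and R\"osler and de Jeu \cite[Remark~5]{RJ} conjectured their
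absolute continuity; see \cite{BR} for the history. The conjecture is settled
in \cite{JJLW}, where $\mu_x$ is shown to be equivalent to Lebesgue measure on
its supporting polytope. Langen \cite{L2} obtained the support and absolute
continuity in the trigonometric theory. For complex $k$, a representing
distribution was constructed by de Jeu \cite{dJ} when $\re k\ge0$ and by
Youssfi \cite[Theorem~A]{Y} whenever the intertwiner exists. Youssfi also
proved absolute continuity on the affine hull of the orbit when all
$\re k_\alpha>0$ \cite[Theorem~B]{Y}.

The closest earlier work on smoothness is Langen's. For $\re k\ge0$ and $x$ off
the reflecting hyperplanes he proved
\begin{equation}\label{eq:langen}
 |E_k(x,i\xi)|\le C_x\prod_{\alpha\in R_+}(1+|\ip\alpha\xi|)^{-\re k_\alpha}.
\end{equation}
For spanning root systems and $k>1/2$ he deduced an $L^2$ density, with
Sobolev regularity of every order below $\min_\alpha k_\alpha-1/2$, and
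differentiability for large $k$ \cite[Section~7]{L1}. Where \eqref{eq:langen}
applies, it can be combined with the Hausdorff--Young inequality to give the
sufficient conditions of Corollary~\ref{cor:spaces} for $p\ge2$. Our results
also cover $p<2$, points on the walls and negative real parts, and they show
that the conditions are necessary.

The model $\sigma_x$ is suggested by the case of Weyl groups with $k=1$, where
the orbit average of $\mu_x$ is an alternating sum of cone splines \cite{H}.
For cone splines and their smoothness see \cite{BHR}, and for fractional and
complex orders see \cite{MV}. The first-order system in Section~\ref{sec:face}
goes back to \cite{dJ,RJ}; its form along a singular direction is taken from
\cite[Section~3]{L1}.

\subsection{Main results}\label{sec:main}

Fix a Euclidean space $\fa$ of dimension $d\ge1$ and a reduced root system
$R\subset\fa$, normalized by $|\alpha|^2=2$. It need not span $\fa$ or be
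crystallographic. Write $W$ for the group generated by the reflections
$s_\alpha$ and $R_+$ for a positive subsystem. A $W$-invariant function
$k:R\to\C$ defines the operators
\[
 T_\zeta f(u)=\partial_\zeta f(u)+\sum_{\alpha\in R_+}k_\alpha\ip\alpha\zeta
 \frac{f(u)-f(s_\alpha u)}{\ip\alpha u}.
\]
It is called \emph{regular} if the only polynomials killed by all $T_\zeta$ are
the constants. This is exactly the condition for the intertwiner to exist, and
it holds on an open set containing $\{\re k\ge0\}$ \cite{DJO}. We assume it
throughout. The Dunkl kernel is then an entire function on
$\fa_\C\times\fa_\C$ satisfying \cite{O,DJO}
\begin{equation}\label{eq:kernel}
 \begin{gathered}
 T_\zeta^\lambda E_k(x,\lambda)=\ip x\zeta E_k(x,\lambda),\qquad E_k(x,0)=1,\\
 E_k(wx,w\lambda)=E_k(x,\lambda),\qquad E_k(tx,\lambda)=E_k(x,t\lambda).
 \end{gathered}
\end{equation}
Put $\hat f(\lambda)=\int e^{\ip\lambda y}f(dy)$. For $x\in\fa$ there is a
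unique distribution $\mu_x$ supported in $K_x=\conv(Wx)$ with
$\hat\mu_x=E_k(x,\cdot\,)$, and
\begin{equation}\label{eq:apriori}
 |\hat\mu_x(i\xi)|\le C(1+|\xi|)^{n_0}\qquad(\xi\in\fa),
\end{equation}
with $C,n_0$ uniform for $x$ in a compact set
\cite[Theorem~A and Lemma~3.1]{Y}. For $k\ge0$ this is R\"osler's measure.

Define the tempered distribution $\sigma_x$ by
\[
 \hat\sigma_x(i\xi)=\prod_{\alpha\in R_+}
 \bigl(1+i\ip\alpha x\ip\alpha\xi\bigr)^{-k_\alpha},
\]
using principal powers. For $k\ge0$ it is the law of
$\sum_{\alpha\in R_+}\Gamma_\alpha(s_\alpha x-x)$, with independent gamma
variables of shapes $k_\alpha$. Let $\cP$ be the algebra of tempered
distributions whose Fourier transforms are continuous and of polynomial growth;
convolution in $\cP$ multiplies the transforms. It contains $\mu_x$,
$\sigma_x$ and the algebra $\cM$ of finite complex measures, whose total
variation norm we denote by $\|\cdot\|$.

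\begin{theorem}\label{thm:main}
Let $k$ be regular. There is a constant $C=C(R,k)$ such that for every
$x\in\fa$ one can find $a_w,b_w\in\cM$ with
\[
 \mu_x=\sum_{w\in W}a_w*\sigma_{wx},\qquad
 \sigma_x=\sum_{w\in W}b_w*\mu_{wx},\qquad
 \sum_{w\in W}\bigl(\|a_w\|+\|b_w\|\bigr)\le C .
\]
\end{theorem}

Since $\mu_{wx}=w_*\mu_x$ and $\sigma_{wx}=w_*\sigma_x$, the following is
immediate.

\begin{corollary}\label{cor:norms}
Let $\|\cdot\|_X:\cP\to[0,\infty]$ be a $W$-invariant seminorm with
$\|a*f\|_X\le\|a\|\,\|f\|_X$ for $a\in\cM$. Then, with the same constant,
\[
 C^{-1}\|\sigma_x\|_X\le\|\mu_x\|_X\le C\|\sigma_x\|_X\qquad(x\in\fa).
\]
\end{corollary}

This applies to total variation, to the $L^p$, Sobolev, H\"older, Besov and
$BV$ norms, and to the norm of a convolution operator from $L^p$ to $L^q$.

We next compute the smoothness. Put
$\Phi=\{\alpha\in R:\ip\alpha x>0,\ k_\alpha\ne0\}$. A \emph{flat} is a
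subspace spanned by a subset of $\Phi$, possibly empty. For $1\le p\le\infty$
set
\[
 e_p(L)=\sum_{\alpha\in\Phi\setminus L}\re k_\alpha
        -\Bigl(1-\frac1p\Bigr)\codim L,\qquad
 s_p=\min_{\text{flats }L\ne\fa}e_p(L).
\]
A flat $L\ne\fa$ is \emph{critical} if $e_p(L)=s_p$. An inclusion
$L\subsetneq L'$ of flats is \emph{balanced} if some combination of all the
roots in $(\Phi\cap L')\setminus L$, with strictly positive coefficients, lies
in $L$. Taking maxima over the chains $L_0\subsetneq\dots\subsetneq L_m$ of
critical flats, define
\[
 m_p=\frac1p\max m\quad(p<\infty),\qquad
 m_\infty=\max\#\{h:L_{h-1}\subsetneq L_h\text{ is balanced}\}.
\]
Let $\Delta_j$ be the Fourier multiplier $\psi(2^{-j}\xi)$, where $\psi$ is
smooth, radial, supported in $\{1/2\le|\xi|\le2\}$, and
$\sum_{j\in\Z}\psi(2^{-j}\xi)=1$ for $\xi\ne0$.

\begin{theorem}\label{thm:smooth}
Let $k$ be regular, $x\in\fa$ and $1\le p\le\infty$. With constants
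independent of $j\ge1$,
\begin{equation}\label{eq:rough}
 2^{-js_p}\lesssim\|\Delta_j\mu_x\|_p\lesssim j^{d-1}2^{-js_p}.
\end{equation}
If $k\ge0$, then
\begin{equation}\label{eq:exact}
 \|\Delta_j\mu_x\|_p\asymp j^{m_p}2^{-js_p}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:spaces}
For every regular $k$ and every $x\in\fa$,
\begin{equation}\label{eq:ac}
 \mu_x\in L^1(\fa)\quad\Longleftrightarrow\quad
 \sum_{\substack{\alpha\in R_+\\ \ip\alpha x\ip\alpha\xi\ne0}}\re k_\alpha>0
 \ \text{ for all }\xi\in\fa\setminus\{0\}.
\end{equation}
Moreover $\mu_x\in C^n(\fa)$ if and only if $n<s_\infty$. It belongs to the
Sobolev space $H^{s,p}$ with $1<p<\infty$, or to the Besov space $B^s_{p,q}$
with $1\le p\le\infty$ and $q<\infty$, if and only if $s<s_p$. If $k\ge0$, it
belongs to $B^{s_p}_{p,\infty}$ if and only if $m_p=0$.
\end{corollary}

For $k\ge0$, and also when all $\re k_\alpha>0$, condition \eqref{eq:ac} says
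that $\Phi$ spans $\fa$. Thus it contains the absolute continuity criteria of
\cite{JJLW,Y} and gives the full range of multiplicities on which absolute
continuity holds. The results also describe densities on proper affine
subspaces. To see this, discard the roots with $k_\alpha=0$ and then the
irreducible components orthogonal to $x$. The distribution $\mu_x$ is the
tensor product of a point mass and the distribution of the remaining root
system in its own span, to which the results apply. We do not reprove the
almost everywhere positivity of the density for $k\ge0$ established in
\cite{JJLW}, and we determine the power of $j$ in \eqref{eq:rough} only for
$k\ge0$.

Theorem~\ref{thm:main} is proved by induction on the rank, in three steps.
\begin{enumerate}
\item[(a)] \emph{Near a face.} We express $\mu_x$ as a cone spline convolved
with measures and with the distributions of a parabolic subsystem.
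\item[(b)] \emph{Away from the vertices.} A Neumann series turns this local
formula into the first identity of the theorem.
\item[(c)] \emph{The converse.} Inverting (a) requires a cutoff. If
multiplication by polynomials led out of the closure of the module generated
by the $\mu_{wx}$, then $k$ would fail to be regular on a parabolic subsystem.
\end{enumerate}
Section~\ref{sec:module} sets up the induction, Section~\ref{sec:face} contains
step (a), and Section~\ref{sec:compare} contains steps (b) and (c).
Section~\ref{sec:smooth} proves Theorem~\ref{thm:smooth} and
Corollary~\ref{cor:spaces}, and Section~\ref{sec:examples} works out examples.

\section{The gamma module}\label{sec:module}

Put $\gamma=\sum_{\alpha\in R_+}|k_\alpha|$ and
\[
 \cI_x=\sum_{w\in W}\cM*\sigma_{wx},\qquad \cJ_x=\sum_{w\in W}\cM*\mu_{wx}.
\]
Each is a quotient of $\cM^W$ by a closed subspace. We give it the quotient
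norm, the infimum of $\sum_w\|a_w\|$ over all representations. Both are then
Banach $\cM$-modules on which $W$ acts isometrically, and
Theorem~\ref{thm:main} asserts that $\|\mu_x\|_{\cI_x}$ and
$\|\sigma_x\|_{\cJ_x}$ are bounded in $x$.

\subsection{Multipliers and parabolic subsystems}

For $\re z,\re z'>0$, $\kappa\in\C$ and $b\in\fa$, Frullani's integral gives
\begin{equation}\label{eq:frullani}
 \frac{(z+i\ip b\xi)^\kappa}{(z'+i\ip b\xi)^\kappa}
 =\exp\Bigl(\kappa\int_0^\infty e^{-it\ip b\xi}\,
        \frac{e^{-z't}-e^{-zt}}t\,dt\Bigr).
\end{equation}
This is the transform of an exponential in $\cM$, which depends continuously on
$(z,z')$ and has norm at most
$\exp(|\kappa|\int_0^\infty|e^{-z't}-e^{-zt}|\,dt/t)$. For $z,z'>0$ the bound
equals $\max(z/z',z'/z)^{|\kappa|}$. For $z=1$ and $z'=1+i\tau$ the integral is
at most $2+2\log(1+|\tau|)$.

\begin{lemma}\label{lem:mult}
Let $\varphi(y)=\int e^{i\ip\eta y}\,d\beta(\eta)$, where $|\beta|$ has finite
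moments of all orders. Uniformly for $x$ in a bounded set,
\[
 \|\varphi f\|_{\cI_x}\le C\|f\|_{\cI_x}\int(1+|\eta|)^{2\gamma}\,d|\beta|(\eta).
\]
\end{lemma}

\begin{proof}
Write $e_\eta=e^{i\ip\eta\cdot}$. Applying \eqref{eq:frullani} to each factor
gives $e_\eta\sigma_{wx}=a_{\eta,w}*\sigma_{wx}$, where $a_{\eta,w}\in\cM$ is
continuous in $\eta$ and has norm at most $C(1+|\eta|)^{2\gamma}$. Since
$e_\eta(a*\sigma_{wx})=(e_\eta a)*(e_\eta\sigma_{wx})$, the map
$\eta\mapsto e_\eta f$ is continuous into $\cI_x$, with norm at most
$C(1+|\eta|)^{2\gamma}\|f\|_{\cI_x}$. Integrate it against $\beta$.
\end{proof}

We use this for Schwartz functions on $\fa$ and for Schwartz functions of one
linear form. The next fact is standard; the proof is an elementary case of the
localization in \cite{BE}.

\begin{lemma}\label{lem:regular}
For every subspace $L\subset\fa$, the restriction of $k$ to $R\cap L$ is
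regular.
\end{lemma}

\begin{proof}
Let $T^L_\zeta$ be the operators of $R\cap L$ on $\fa$. Choose $b\in L^\perp$
with $\ip\alpha b\ne0$ for all roots $\alpha\notin L$. In the ring of rational
functions regular at $b$, let $J'$ be the ideal generated by all homogeneous
polynomials $q$ of positive degree killed by every $T^L_\zeta$. Suppose that
some such $q$ is nonzero. Each generator has $\partial_bq=T^L_bq=0$, so
$q(b)=0$ and $J'$ is proper. The reflections of $R\cap L$ fix $b$ and permute
the generators. The identity
\[
 T^L_\zeta(gq)=g\,T^L_\zeta q+(\partial_\zeta g)q+\sum_{\alpha\in R_+\cap L}
 k_\alpha\ip\alpha\zeta\,\frac{g-g\circ s_\alpha}{\ip\alpha\cdot}\,(q\circ s_\alpha)
\]
therefore shows that $J'$ is stable under $T^L_\zeta$.

Let $J$ consist of the polynomials $f$ with $f\circ w\in J'$ for all $w\in W$.
It contains $\prod_wq\circ w\ne0$ and no nonzero constant. It is stable under
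$T_\zeta$, because $(T_\zeta f)\circ w=T_{w^{-1}\zeta}(f\circ w)$ and
$1/\ip\alpha\cdot$ is regular at $b$ for $\alpha\notin L$. A nonzero element of
$J$ of least degree is killed by every $T_\zeta$, contrary to the regularity of
$k$.
\end{proof}

In particular, an entire joint eigenfunction of the $T^L_\zeta$ with given
eigenvalues is determined by its value at $0$. Indeed, the lowest homogeneous
term of an eigenfunction is killed by every $T^L_\zeta$.

\subsection{The induction}

If $R$ is empty, then $\mu_x=\delta_x$ and $\sigma_x=\delta_0$. In general,
$\mu_x$ and $\sigma_x$ are tensor products over $(\Span R)^\perp$ and the spans
of the irreducible components, and the identities of Theorem~\ref{thm:main} can
be tensored. So assume that $R$ is irreducible and spans $\fa$, and that the
theorem holds in smaller rank.

The case $x=0$ is trivial. Dilations and elements of $W$ preserve total
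variation. It therefore suffices to treat, for each numbering
$\alpha_1,\dots,\alpha_d$ of the simple roots, the compact set
\[
 \Sigma=\{x:\ip{\alpha_1}x=1,\ \ 0\le\ip{\alpha_j}x\le1\ (j\ge2)\}.
\]
Until the end of Section~\ref{sec:compare}, all constants are independent of
$x\in\Sigma$.

Define $\omega$ by $\ip{\alpha_1}\omega=1$ and $\ip{\alpha_j}\omega=0$ for
$j\ge2$, and put
\[
 \ell(y)=-\ip\omega y,\qquad R'=R\cap\omega^\perp,\qquad
 \Omega=R_+\setminus R',\qquad
 \tilde\alpha=\alpha/\ip\alpha\omega\quad(\alpha\in\Omega).
\]
The reflection group $W'$ of $R'$ is the stabilizer of $\omega$ and preserves
$\Omega$. Let $E'$, $\mu'_v$ and $\sigma'_v$ be the objects attached to $R'$ on
$\fa$; the induction hypothesis applies to them by Lemma~\ref{lem:regular}.
Both $\mu'_v$ and $\sigma'_v$ are point masses in the direction of $\omega$, so
for smooth $\phi$ and $u\in W'$,
\begin{equation}\label{eq:slice}
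 \phi(\ell(\cdot-x))\,(f*\mu'_{ux})=(\phi(\ell)f)*\mu'_{ux},\qquad
 \phi(\ell)\,(f*\sigma'_x)=(\phi(\ell)f)*\sigma'_x .
\end{equation}
The depth $D_w=\ell(wx-x)=\ip x{\omega-w^{-1}\omega}$ vanishes for $w\in W'$.
Since $x-\omega$ is dominant and $\omega-w^{-1}\omega$ is a nonnegative
combination of simple roots,
\[
 D_w\ge D_*:=\min_{v\in W\setminus W'}\ip\omega{\omega-v\omega}>0
 \qquad(w\notin W').
\]
In particular $\ell(\cdot-x)\ge0$ on $K_x$.

Let $\cC$ be the closed cone generated by the $-\tilde\alpha$; on it
$|y|\le C\ell(y)$. Let $S$ be the convolution, over $\alpha\in\Omega$, of the
images of the Riemann--Liouville distributions
$t_+^{k_\alpha-1}/\Gamma(k_\alpha)$ under $t\mapsto-t\tilde\alpha$. It is
tempered and supported in $\cC$, and
\[
 \hat S(\lambda)=\prod_{\alpha\in\Omega}\ip{\tilde\alpha}\lambda^{-k_\alpha}
 \qquad\text{when all }\re\ip{\tilde\alpha}\lambda>0 .
\]
Put $S_s=e^{-s\ell}S$ for $s\ge1$. For $\alpha\in\Omega$ and $u\in W'$ we have
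$\ip\alpha\omega\le\ip\alpha{ux}\le C$. Hence \eqref{eq:frullani} gives
measures $\tau_u$ and $\vartheta_s$, with $\tau_u$ invertible in $\cM$, such
that
\begin{equation}\label{eq:split}
 \sigma_{ux}=\tau_u*S_1*\sigma'_{ux},\quad \|\tau_u\|+\|\tau_u^{-1}\|\le C,
 \qquad S_1=\vartheta_s*S_s,\quad\|\vartheta_s\|\le s^\gamma .
\end{equation}
Finally, for $F_w=E_k(wx,\cdot\,)$ the equations \eqref{eq:kernel} read
\begin{equation}\label{eq:KZ}
 \partial_\zeta F_w(\lambda)=\ip{wx}\zeta F_w(\lambda)
 -\sum_{\alpha\in R_+}k_\alpha\frac{\ip\alpha\zeta}{\ip\alpha\lambda}
   \bigl(F_w(\lambda)-F_{s_\alpha w}(\lambda)\bigr).
\end{equation}

\section{Expansion at a face}\label{sec:face}

\begin{proposition}\label{prop:face}
There is $\varepsilon>0$ with the following property. For each $x\in\Sigma$
there are $c_x\in\C$ with $|c_x|\le C$, and measures $N_{wu}$
$(w\in W,\ u\in W')$ on $\cC\cap\{\ell\le2\varepsilon\}$, such that
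$\sum_{w,u}\|N_{wu}-\mathbf1_{w=u}\delta_0\|\le1/2$ and
\begin{equation}\label{eq:face}
 \mu_{wx}=c_x\,S*\sum_{u\in W'}N_{wu}*\mu'_{ux}
 \qquad\text{on }U_x=\{y:\ell(y-x)<\varepsilon\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The measures.} Take $4\varepsilon\le D_*$. Let $I_\alpha$ be the image of
Lebesgue measure on $(0,\infty)$ under $t\mapsto-t\tilde\alpha$, so that
$\hat I_\alpha(\lambda)=1/\ip{\tilde\alpha}\lambda$. For each $u\in W'$ we solve
\begin{equation}\label{eq:N}
 (D_w-\ell)N_{wu}=\sum_{\alpha\in\Omega}k_\alpha I_\alpha*N_{s_\alpha w,u}
 \qquad\text{on }\{\ell\le2\varepsilon\}
\end{equation}
with $N_{wu}=\mathbf1_{w=u}\delta_0+n_w$. We seek $n_w$ in the Banach space of
measures $n$ on $\cC\cap\{\ell\le2\varepsilon\}$ for which $\ell_*|n|$ has a
bounded density, normed by the essential supremum $[n]$ of that density. Since
$\ell_*|I_\alpha*n|\le[n]\,t\,dt$, restriction to $\{\ell\le2\varepsilon\}$
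gives
\[
 [I_\alpha]=1,\qquad [I_\alpha*n]\le2\varepsilon[n],\qquad
 [\ell^{-1}(I_\alpha*n)]\le[n].
\]
If $w\in W'$ and $\alpha\in\Omega$, then $s_\alpha w\notin W'$. So the rows
$w\in W'$ of \eqref{eq:N} are solved by
$n_w=-\ell^{-1}\sum_\alpha k_\alpha I_\alpha*n_{s_\alpha w}$. Insert this into
the other rows and divide them by $D_w-\ell\ge D_*/2$. The result is an affine
fixed point equation for $(n_w)_{w\notin W'}$, with bounded constant term and
linear part of norm $O(\varepsilon)$. For small $\varepsilon$ it has a solution
with $[n_w]\le C$ for all $w$, where $C$ does not depend on $\varepsilon$.
Then $\|n_w\|\le2C\varepsilon$, and we fix $\varepsilon$ so that the asserted
norm bound holds.

\smallskip
\noindent\emph{Asymptotics.} Let $\lambda$ range over a compact subset of
$\fa_\C$ and let $s\to+\infty$; all estimates are uniform in $\lambda$ and $x$.
By \eqref{eq:KZ}, the vector
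$H_w(s)=e^{-s\ip x\omega}F_w(\lambda+s\omega)/\hat S(\lambda+s\omega)$
satisfies
\[
 H'=(B(s)-D)H,\qquad D=\operatorname{diag}(D_w),\qquad
 (B(s)H)_w=\sum_{\alpha\in\Omega}
   \frac{k_\alpha H_{s_\alpha w}}{s+\ip{\tilde\alpha}\lambda}.
\]
As $D\ge0$ and $B=O(1/s)$, we have $H=O(s^C)$. Consider the $W\times W'$ matrix
$\mathbf N(s)=(\hat N_{wu}(\lambda+s\omega))$. The bounds on $[n_w]$ and
\eqref{eq:N} give
\[
 \mathbf N_{wu}(s)=\mathbf1_{w=u}+O(1/s),\qquad
 \mathbf N'=(B-D)\mathbf N+O(e^{-2\varepsilon s}).
\]
The last error is the transform of the part of the right side of \eqref{eq:N}
lying in $\{\ell>2\varepsilon\}$. For large $s$ write $H=\mathbf Na+b$, where
$a(s)\in\C^{W'}$ and $b_w=0$ for $w\in W'$. Then $a=O(s^C)$ and
\[
 \mathbf Na'+b'=(B-D)b+O(s^Ce^{-2\varepsilon s}).
\]
The rows in $W'$ give $a'=O(|b|/s+s^Ce^{-2\varepsilon s})$. The other rows then
give $b'=-Db+O(|b|/s+s^Ce^{-2\varepsilon s})$. Since $D_w\ge4\varepsilon$ in
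these rows, Gronwall's inequality shows that $b$, and hence $a'$, is
$O(s^Ce^{-2\varepsilon s})$. Thus $a(s)$ has a limit $A(\lambda)=O(1)$, and
\begin{equation}\label{eq:asym}
 H(s)=\mathbf N(s)A(\lambda)+O(s^Ce^{-2\varepsilon s}).
\end{equation}

\smallskip
\noindent\emph{The leading term.} Put $\kappa=\sum_{\alpha\in\Omega}k_\alpha$.
Since $s^\kappa\hat S(\lambda+s\omega)\to1$, the entire functions
$\lambda\mapsto s^\kappa e^{-s\ip x\omega}F_w(\lambda+s\omega)$ converge
locally uniformly, to $A_w$ if $w\in W'$ and to $0$ otherwise. So each $A_u$ is
entire, and $A_{s_\alpha u}=A_u\circ s_\alpha$ for $\alpha\in R'$. In
particular $c_x=A_u(0)$ is independent of $u$, and it is bounded in $x$. Pass
to the limit in \eqref{eq:KZ} at $\lambda+s\omega$. The terms with
$\alpha\in\Omega$ disappear, and what remains is the eigenvalue system of $R'$
with parameter $ux$. Therefore $A_u=c_xE'(ux,\cdot\,)$.

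\smallskip
\noindent\emph{The support.} Let $\nu$ be the difference of the two sides of
\eqref{eq:face}, as a distribution on $\fa$. Since
$E'(ux,\lambda+s\omega)=e^{s\ip x\omega}E'(ux,\lambda)$, \eqref{eq:asym} gives
\[
 e^{-s\ip x\omega}\hat\nu(i\xi+s\omega)=O(e^{-\varepsilon s})
 \qquad\text{for each }\xi\in\fa .
\]
Take $\rho\in C_c^\infty(\{\ell>0\})$ and put $g=\nu*\rho$. This smooth
function has polynomial growth, is supported within a bounded distance of
$\cC$, and satisfies the same estimate. Consider the entire function of
exponential type
\[
 G(s)=\int_{U_x}e^{i\ip\xi y+s(\varepsilon-\ell(y-x))}g(y)\,dy .
\]
For real $s\ge1$ the corresponding integrals over $\fa$ and over
$\fa\setminus U_x$ are bounded, so $G$ is bounded on the positive axis. It is
also bounded on $\{\re s\le0\}$. The Phragm\'en--Lindel\"of principle in the two
remaining quadrants shows that $G$ is bounded, hence constant. Letting
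$s\to-\infty$ gives $G=0$. Since $G(0)=0$ for every $\xi$, we have $g=0$ on
$U_x$. Let $\rho\to\delta_0$.
\end{proof}

\section{Comparison of the two modules}\label{sec:compare}

Let $\mathbb B$ be a closed ball about $0$ containing every $K_x$ with
$x\in\Sigma$, and let $\Theta\in C_c^\infty(\fa)$ equal one near $\mathbb B$.
For $t>0$, let $p_{\alpha,t}$ be the exponential law on the ray $-\R_+\alpha$
with transform $t/(t+i\ip\alpha\xi)$. Put $f_w^\eta=e^{\ip\eta\cdot}\mu_{wx}$.
For $\eta$ in the open positive chamber, \eqref{eq:KZ} at $\lambda=\eta+i\xi$
is the Fourier transform of
\begin{equation}\label{eq:volterra}
 \ip\zeta{wx-y}\,f_w^\eta=\sum_{\alpha\in R_+}k_\alpha
 \frac{\ip\alpha\zeta}{\ip\alpha\eta}\,
 p_{\alpha,\ip\alpha\eta}*\bigl(f_w^\eta-f_{s_\alpha w}^\eta\bigr).
\end{equation}

\subsection{Propagation from the vertices}

\begin{proposition}\label{prop:upper}
For $x\in\Sigma$ we have $\|\mu_x\|_{\cI_x}\le C$ and $|c_x|\ge1/C$.
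\end{proposition}

\begin{proof}
Choose a radial $\chi\in C_c^\infty(\{|y|<\varepsilon/|\omega|\})$ equal to one
near $0$, and put $\chi_w=\chi(\cdot-wx)$. Let $e$ be the identity of $W$. By
\eqref{eq:face} and \eqref{eq:slice},
\[
 \chi_e\mu_x=c_x\,\chi_e\,e^{\ell(\cdot-x)}
 \sum_{u\in W'}(e^{-\ell}N_{eu})*S_1*\mu'_{ux}.
\]
The induction hypothesis and \eqref{eq:split} bound $S_1*\mu'_{ux}$ in $\cI_x$.
Lemma~\ref{lem:mult} and the action of $W$ then give
\begin{equation}\label{eq:vertex}
 \|\chi_w\mu_{wx}\|_{\cI_x}\le C|c_x|\qquad(w\in W).
\end{equation}

Regard \eqref{eq:volterra} as a vector identity and pair it with the smooth
field $\Theta(1-\chi_w)(wx-y)/|wx-y|^2$. For $f=(f_w^\eta)_w$ this gives
$f=(\chi_wf_w^\eta)_w+\mathcal Kf$, where
\[
 (\mathcal Kf)_w=\sum_{\alpha\in R_+}\frac{k_\alpha}{\ip\alpha\eta}\,
 \Theta(1-\chi_w)\frac{\ip\alpha{wx-y}}{|wx-y|^2}\,
 \bigl(p_{\alpha,\ip\alpha\eta}*(f_w-f_{s_\alpha w})\bigr).
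\]
The functions $\Theta(1-\chi_w)\ip\alpha{wx-y}/|wx-y|^2$ do not depend on
$\eta$ and lie in a bounded subset of $C_c^\infty$. Let
$n=\max(n_0,\gamma)$, and let $\cP_n\subset\cP$ be the Banach space with norm
$\sup_\xi(1+|\xi|)^{-n}|\hat g(i\xi)|$. It contains $\cI_x$, and it is a module
over $\cM$ and over the Schwartz functions. By \eqref{eq:apriori} it contains
$f_w^\eta=\Theta e^{\ip\eta\cdot}\mu_{wx}$.

Fix $\eta$ with all $\ip\alpha\eta$ so large that $\mathcal K$ has norm at most
$1/2$ on $\cP_n^W$ and, by Lemma~\ref{lem:mult}, on $\cI_x^W$ for all
$x\in\Sigma$. The equation has only one solution in $\cP_n^W$, and its Neumann
series converges in $\cI_x^W$. By \eqref{eq:vertex},
$\|f_w^\eta\|_{\cI_x}\le C|c_x|$. Multiplying by $\Theta e^{-\ip\eta\cdot}$
gives $\|\mu_x\|_{\cI_x}\le C|c_x|$, which is bounded. On the other hand
$\|\mu_x\|_{\cI_x}\ge1$, because $\hat\mu_x(0)=\hat\sigma_{wx}(0)=1$.
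\end{proof}

\subsection{Multiplication by polynomials}

To keep the estimates uniform, we work with families indexed by $x\in\Sigma$.
Let $\mathbf I$ be the Banach space of families $(g_x)$ with
$\sup_x\|g_x\|_{\cI_x}<\infty$. By Proposition~\ref{prop:upper} it contains the
families with $\sup_x\|g_x\|_{\cJ_x}<\infty$. Let $\mathbf J$ be their closure
in $\mathbf I$, and put $\mathbf Z=\mathbf I/\mathbf J$. Bounded families of
measures act on all three spaces by convolution.

\begin{proposition}\label{prop:poly}
For every polynomial $q$ and every $w\in W$, the family $q\mu_{wx}$ belongs to
$\mathbf J$.
\end{proposition}

\begin{proof}
Suppose not, and let $n\ge1$ be the least degree for which the claim fails. Let
$g_w(\eta)\in\mathbf Z$ be the class of $\ip\eta\cdot^n\mu_{wx}/n!$. The $g_w$
are homogeneous polynomials of degree $n$ in $\eta$, and by polarization they
are not all zero. Repeated multiplication by $\Theta\ip\eta\cdot$ gives
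$\|\ip\eta\cdot^m\mu_{wx}\|_{\cI_x}\le C(C|\eta|)^m$, so the exponential series
of $f_w^\eta$ converges in $\mathbf I$. Apply \eqref{eq:volterra} at $s\eta$,
pass to $\mathbf Z$ and divide by $s^{n-1}$. For $\eta$ in the open chamber and
$s\downarrow0$ we obtain
\begin{equation}\label{eq:lowest}
 \partial_\zeta g_w(\eta)+\sum_{\alpha\in R_+}k_\alpha
 \frac{\ip\alpha\zeta}{\ip\alpha\eta}\,
 p_{\alpha,s\ip\alpha\eta}*\bigl(g_w(\eta)-g_{s_\alpha w}(\eta)\bigr)=O(s).
\end{equation}

\smallskip
\noindent\emph{Averaging over a subspace.} For a subspace $L$ and
$z\in\mathbf Z$, let $|z|_L$ be the infimum of $\|p*z\|$ over the probability
measures $p$ on $L$. Say that probability measures $\pi_t$ on $L$
\emph{spread} if $\|\delta_y*\pi_t-\pi_t\|\to0$ as $t\downarrow0$ for every
$y\in L$; Gaussians of variance $1/t$ do so. Then $\|p*\pi_t-\pi_t\|\to0$ for
every $p$ as above, so $\|\pi_t*z\|\le\|p*z\|+o(1)$ and hence
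$\|\pi_t*z\|\to|z|_L$. Thus $|\cdot|_L$ is a seminorm, and
\begin{equation}\label{eq:average}
 |p_{\alpha,t}*z-z|_L=0\quad(\alpha\in L),\qquad
 \limsup_{t\downarrow0}|p_{\alpha,t}*z|_L\le|z|_{L+\R\alpha}\quad(\alpha\notin L).
\end{equation}
The second statement holds because $p_{\alpha,t}*\pi_t$ spreads on
$L+\R\alpha$.

Choose $L$ of largest dimension such that $|g_w(\eta)|_L\ne0$ for some $w$ and
$\eta$; the zero subspace has this property. Write $z\equiv z'$ for
$|z-z'|_L=0$. By \eqref{eq:lowest}, \eqref{eq:average} and the maximality of
$L$,
\begin{equation}\label{eq:singular}
 \partial_\zeta g_w(\eta)+\sum_{\alpha\in R_+\cap L}k_\alpha
 \frac{\ip\alpha\zeta}{\ip\alpha\eta}
 \bigl(g_w(\eta)-g_{s_\alpha w}(\eta)\bigr)\equiv0 .
\end{equation}

\smallskip
\noindent\emph{Equivariance.} We claim that
$g_{s_\alpha w}(\eta)\equiv g_w(s_\alpha\eta)$ for $\alpha\in R_+\cap L$. With
$q=\ip{s_\alpha\eta}\cdot^n/n!$, the difference is the class of
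$\nu=(s_\alpha)_*(q\mu_{wx})-q\mu_{wx}$. This distribution is odd under
$s_\alpha$ and supported in $\mathbb B$. The distribution
$\int_\R\delta_{-t\alpha}*\nu\,dt$ is odd under $s_\alpha$ and invariant under
translation along $\alpha$, so it vanishes. Consequently
$\nu_1=\int_0^\infty\delta_{-t\alpha}*\nu\,dt$ is supported in
$(\mathbb B-\R_+\alpha)\cap(\mathbb B+\R_+\alpha)=\mathbb B$. For a large fixed
$T$ it follows that
$\nu_1=\Theta\int_0^T\delta_{-t\alpha}*\nu\,dt\in\mathbf I$. Since
$\hat\nu(i\xi)=i\ip\alpha\xi\hat\nu_1(i\xi)$,
\[
 p_{\alpha,t}*\nu=t\,(\nu_1-p_{\alpha,t}*\nu_1)\longrightarrow0
 \quad\text{in }\mathbf I\text{ as }t\downarrow0 .
\]
This proves the claim.

Now \eqref{eq:singular} says that $T^L_\zeta g_w\equiv0$ on the open chamber,
hence everywhere. Apply a linear functional on $\mathbf Z$ that vanishes on
$\{|z|_L=0\}$ but not on all the $g_w(\eta)$. We obtain a nonzero homogeneous
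polynomial of degree $n\ge1$ killed by every $T^L_\zeta$. This contradicts
Lemma~\ref{lem:regular}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
It remains to bound $\|\sigma_x\|_{\cJ_x}$. The block $(N_{wu})_{w,u\in W'}$
has a Neumann inverse, with entries of bounded norm supported in $\cC$. Let
$M$ be the restriction of this inverse to $\{\ell\le\varepsilon\}$. Its product
with the block differs from the identity only on $\{\ell\ge\varepsilon\}$.
Hence \eqref{eq:face} gives
\[
 v_u:=c_x^{-1}\sum_{w\in W'}M_{uw}*\mu_{wx}=S*\mu'_{ux}\qquad\text{on }U_x .
\]
The $M_{uw}$ and $v_u$ are supported in a fixed ball, and $c_x^{-1}$ is
bounded. Multiplication by $\ell$ is a derivation for convolution, so
Proposition~\ref{prop:poly} shows that $\ell^nv_u\in\mathbf J$ for all $n$. Let
$\phi\in C_c^\infty((-\infty,\varepsilon))$, and approximate it by polynomials
in $C^\infty$ of a large compact interval. Lemma~\ref{lem:mult}, applied with
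a fixed cutoff, gives $\phi(\ell(\cdot-x))v_u\in\mathbf J$. By \eqref{eq:slice}
this family equals $(\phi(\ell)S)*\mu'_{ux}$. The induction hypothesis now
yields
\begin{equation}\label{eq:cut}
 (\phi(\ell)S)*\sigma'_x\in\mathbf J
 \qquad\text{for all }\phi\in C_c^\infty((-\infty,\varepsilon)).
\end{equation}

We remove the cutoff. Take $\phi=1$ near $0$, and put
$Y=S_1*\sigma'_x\in\mathbf I$ and
$r_s(t)=\mathbf1_{t>0}(1-\phi(t))e^{-(s-1)t}$. Every Schwartz seminorm of $r_s$
is $O(e^{-cs})$ as $s\to\infty$, for some $c>0$. By \eqref{eq:slice} and
\eqref{eq:split},
\[
 Y=\vartheta_s*\bigl(\phi(\ell)e^{-s\ell}S\bigr)*\sigma'_x
   +\vartheta_s*\bigl(r_s(\ell)Y\bigr).
\]
The first term lies in $\mathbf J$ by \eqref{eq:cut}. The second has norm
$O(s^\gamma e^{-cs})$ in $\mathbf I$ by Lemma~\ref{lem:mult}. Hence
$Y\in\mathbf J$, and $\sigma_x\in\mathbf J$ by \eqref{eq:split}.

By the definition of $\mathbf J$, we can write $\sigma_x=g_x+h_x$ with
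$\|g_x\|_{\cJ_x}\le C$ and $\|h_x\|_{\cI_x}<1/2$. Applying $W$ gives a system
\[
 (\sigma_{wx})_w=G*(\mu_{wx})_w+H*(\sigma_{wx})_w,
\]
where $G$ and $H$ are matrices over $\cM$ whose row sums of norms are at most
$C$ and $1/2$. Inverting $1-H$ proves $\|\sigma_x\|_{\cJ_x}\le2C$.
\end{proof}

\section{Smoothness of the gamma convolution}\label{sec:smooth}

Fix $x$ and $p$, and write $\theta=1-1/p$, $e=e_p$ and $s=s_p$. By
Corollary~\ref{cor:norms}, it suffices to prove Theorem~\ref{thm:smooth} for
$\sigma_x$. By \eqref{eq:frullani} and the change of sign $y\mapsto-y$, we may
replace $\sigma_x$ by the distribution $\sigma$ with
\[
 \hat\sigma(i\xi)=\prod_{\alpha\in\Phi}(1-i\ip\alpha\xi)^{-k_\alpha}.
\]
In the estimates for $\sigma$, $\Phi$ may be any finite set of nonzero vectors
with nonzero complex weights.

\subsection{Localization in frequency}

For a flat $L$, let $\sigma_L$ be the distribution on $L$ built in the same way
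from $\Phi\cap L$. A \emph{bump} is a nonnegative Schwartz function $\phi$ with
integral one, $\phi(0)>0$ and compact Fourier support. We write $\phi_j$ for
its dilate to scale $2^{-j}$ with integral one. For a bump on $L$ put
$Q_j(L)=\|\phi_j*\sigma_L\|_{L^p(L)}$, with $Q_j(\{0\})=1$.

\begin{lemma}\label{lem:local}
For every flat $L\ne\fa$ there is a bump with
$2^{-je(L)}Q_j(L)\lesssim\|\Delta_j\sigma\|_p$. Conversely,
$\|\Delta_j\sigma\|_p$ is at most a constant times a fixed finite sum of terms
$2^{-je(L)}Q_j(L)$ with $L\ne\fa$.
\end{lemma}

\begin{proof}
Given $\xi_0\ne0$, let $L=\Span(\Phi\cap\xi_0^\perp)$. Choose bumps $\phi$ on
$L$ and $\phi^\perp$ on $L^\perp$ with small Fourier supports, and put
\[
 g_j=\bigl(e^{-i2^j\ip{\xi_0}\cdot}\phi^\perp_j\otimes\phi_j\bigr)*\sigma .
\]
Its spectrum lies in $2^jV$ for a small ball $V$ about $\xi_0$. Near
$\overline V$, the function
$\prod_{\alpha\in\Phi\setminus L}(2^{-j}-i\ip\alpha\xi)^{-k_\alpha}$ and its
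reciprocal have all derivatives bounded uniformly in $j$. After multiplication
by a cutoff, both are therefore transforms of functions of bounded $L^1$ norm.
Since $\xi_0\in L^\perp$,
\[
 \|g_j\|_p\asymp2^{-j\sum_{\alpha\in\Phi\setminus L}\re k_\alpha}
 \|\phi_j^\perp\|_p\,Q_j(L)\asymp2^{-je(L)}Q_j(L).
\]
Every flat $L\ne\fa$ arises from a unit vector $\xi_0$. As $\psi(\xi_0)=1$, we
then have $\|g_j\|_p\lesssim\|\Delta_j\sigma\|_p$ for small $V$. For the
converse, cover the support of $\psi$ by finitely many open sets on which the
transforms of the modulated bumps at $j=0$ do not vanish, and use a partition
of unity.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rough}]
The nonzero functions $\phi_j*\sigma_L$ converge to $\sigma_L\ne0$ as
distributions, so $Q_j(L)\gtrsim1$. This gives the lower bound. For the upper
bound we use induction on $d$. The exponent of a flat $L'\subset L$ computed
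inside $L$ is $e(L')-e(L)\ge s-e(L)$. For $\{0\}\ne L\ne\fa$, the
Littlewood--Paley decomposition on $L$ therefore gives
\[
 Q_j(L)\lesssim1+\sum_{1\le i\le j+C}i^{\dim L-1}2^{i(e(L)-s)}
 \lesssim j^{\dim L}2^{j(e(L)-s)}.
\]
The last bound also holds for $L=\{0\}$. Apply Lemma~\ref{lem:local}.
\end{proof}

\subsection{The logarithmic factor}

\begin{proof}[Proof of \eqref{eq:exact}]
Now $k_\alpha>0$ on $\Phi$, and we may take $j$ large. By
Lemma~\ref{lem:local} we must show that
\begin{equation}\label{eq:goal}
 Q_j(L)\lesssim j^{m_p}2^{j(e(L)-s)}
\end{equation}
for all flats $L\ne\fa$, and that the reverse inequality holds when $L$ is the
top of a chain attaining $m_p$. Both are clear for $L=\{0\}$, so let
$L\ne\{0\}$ and $\Psi=\Phi\cap L$.

Let $\tau$ be the image of $\prod_\alpha t_\alpha^{k_\alpha-1}dt$ on
$(0,1]^\Psi$ under $t\mapsto\sum t_\alpha\alpha$. Let $u_j$ be the uniform
probability density on the ball of radius $2^{-j}$ in $L$. Each of
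$t_+^{k_\alpha-1}e^{-t}$ and $t^{k_\alpha-1}\mathbf1_{(0,1]}$ is dominated by a
summable positive combination of translates of the other, and the same holds
for $\phi$ and $u_0$. Hence $Q_j(L)\asymp\|\tau*u_j\|_p$.

\smallskip
\noindent\emph{Dyadic pieces.} Split $(0,1]^\Psi$ according to the values
$n_\alpha=\min(j,\lfloor\log_2(1/t_\alpha)\rfloor)$. This gives
$\tau*u_j=\sum_\bn f_\bn$, where $f_\bn\ge0$ has mass comparable to
$2^{-\sum k_\alpha n_\alpha}$. Order $\Psi$ by increasing $n_\alpha$, and let
$B$ be the basis of $L$ formed by the vectors outside the span of their
predecessors. Each $\alpha$ is a combination of basis vectors $\beta$ with
$n_\beta\le n_\alpha$. Thus $f_\bn$ is supported in the box
\[
 \Pi_\bn=\Bigl\{\sum_{\beta\in B}y_\beta\beta:|y_\beta|\le C2^{-n_\beta}\Bigr\}.
\]
Also $f_\bn\lesssim\|f_\bn\|_1/|\Pi_\bn|$. To see this, dominate $u_j$ by a
multiple of a product density in the coordinates $y_\beta$, and integrate first
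in the $t_\beta$ with $\beta\in B$.

The vector $\bn$ is equivalent to the increasing sequence of sets
$A_i=\{\alpha\in\Psi:n_\alpha<i\}$, $1\le i\le j$. For $A\subset\Psi$ put
$e(A)=\sum_{\alpha\in\Phi\setminus A}k_\alpha-\theta\codim\Span A$. Since
$B\cap A_i$ is a basis of $\Span A_i$,
\[
 \sum_{\alpha\in\Psi}k_\alpha n_\alpha-\theta\sum_{\beta\in B}n_\beta
 =\sum_{i=1}^j\bigl(e(A_i)-e(L)\bigr).
\]
Call $A$ critical if it is the intersection of $\Phi$ with a critical flat.
Then $e(A)=s$. For every other $A\subset\Psi$, positivity of the weights gives
$e(A)\ge s+c$ with a fixed $c>0$. Let $\nu=\nu(\bn)$ count the indices $i$ for
which $A_i$ is not critical. We obtain
\begin{equation}\label{eq:piece}
 f_\bn\lesssim2^{j(e(L)-s)-c\nu}\,|\Pi_\bn|^{-1/p}\mathbf1_{\Pi_\bn},\qquad
 \|f_\bn\|_p\gtrsim2^{j(e(L)-s)}\ \text{ if }\nu=0,
\end{equation}
the second bound by H\"older's inequality.

Define the \emph{type} of $\bn$ to be the list of distinct sets $A_i$ together
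with the multiplicities of the noncritical ones. For given $\nu$ there are
$O((1+\nu)^C)$ types. A type without critical sets determines $\bn$. Otherwise
let $L_0\subsetneq\dots\subsetneq L_m$ be its critical flats, and let $r_h$ be
the last index $i$ with $A_i=\Phi\cap L_{h-1}$, for $1\le h\le m+1$. The type
determines $r_{m+1}$, and together with $r_1,\dots,r_m$ it determines $\bn$.

\smallskip
\noindent\emph{The case $p<\infty$.} By this count, $O((1+\nu)^Cj^{pm_p})$
vectors $\bn$ have a given $\nu$. Fix $\nu$ and the ordering of $\Psi$, hence
$B$. If $\alpha\notin B$ and $\beta$ is the last basis vector before it, then
$A_i$ is noncritical for $n_\beta<i\le n_\alpha$. Therefore each
$(n_\beta)_{\beta\in B}$ comes from at most $(1+\nu)^{|\Psi|}$ vectors $\bn$.
For finite $E\subset\Z^B$,
\[
 \Bigl\|\sum_{\mathbf m\in E}|\Pi_{\mathbf m}|^{-1/p}
   \mathbf1_{\Pi_{\mathbf m}}\Bigr\|_p\lesssim|E|^{1/p}.
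\]
Indeed, on the cell $\{C2^{-h_\beta-1}<|y_\beta|\le C2^{-h_\beta}\}$ the sum
equals
$|\Pi_{\mathbf h}|^{-1/p}\sum_{\mathbf m\le\mathbf h}
\mathbf1_E(\mathbf m)2^{-|\mathbf h-\mathbf m|_1/p}$,
and Young's inequality on $\Z^B$ applies. Combining this with \eqref{eq:piece}
and summing over $\nu$ and the orderings proves \eqref{eq:goal}. If $L$ is the
top of a longest critical chain, then $\gtrsim j^{pm_p}$ vectors $\bn$ have
$\nu=0$. The reverse inequality follows from \eqref{eq:piece} and
$\|\sum f_\bn\|_p^p\ge\sum\|f_\bn\|_p^p$.

\smallskip
\noindent\emph{The upper bound for $p=\infty$.} Fix $y\in L$ and a type. We
count the $\bn$ of this type with $f_\bn(y)\ne0$. Suppose that
$L_{h-1}\subsetneq L_h$ is not balanced. Separation in $L_h/L_{h-1}$ (Stiemke's
lemma) gives a linear form $\Lambda$ that vanishes on $L_{h-1}$ and is
nonnegative, but not identically zero, on $\Phi\cap L_h$. For
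$\alpha\in(\Phi\cap L_h)\setminus L_{h-1}$ we have
$r_h\le n_\alpha\le r_h+\nu$ and $n_\alpha<j$, while $n_\alpha\ge r_{h+1}$ for
$\alpha\in\Psi\setminus L_h$. Hence $f_\bn(y)\ne0$ implies
\[
 c'2^{-r_h-\nu}-C2^{-r_{h+1}}\le\Lambda(y)\le C2^{-r_h}
\]
with a fixed $c'>0$. So either $r_{h+1}-r_h\le\nu+O(1)$, or $\Lambda(y)>0$ and
$|r_h+\log_2\Lambda(y)|\le\nu+O(1)$. When we choose $r_m,\dots,r_1$ in this
order, there are thus $O(1+\nu)$ choices at an unbalanced step and at most $j$
at a balanced one. In total, $O((1+\nu)^Cj^{m_\infty})$ pieces with a given
$\nu$ are nonzero at $y$. Now \eqref{eq:piece} gives \eqref{eq:goal}.

\smallskip
\noindent\emph{The lower bound for $p=\infty$.} Take a critical chain
$L_0\subsetneq\dots\subsetneq L_m=L$ with $m_\infty$ balanced steps. Put
$\Psi_0=\Phi\cap L_0$ and $\Psi_h=(\Phi\cap L_h)\setminus L_{h-1}$. Choose
$c_\alpha\in(0,1/2]$ so that $\sum_{\alpha\in\Psi_h}c_\alpha\alpha\in L_{h-1}$
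at each balanced step. Let $r_0=0$, and let $r_h$ be a multiple of $3$ in
$[\frac{2h-1}{2m+1}j,\frac{2h}{2m+1}j]$. We fix $r_h$ at the unbalanced steps
and let it vary at the balanced ones, which gives $\gtrsim j^{m_\infty}$
choices.

Set $t^0_\alpha=c_\alpha2^{-r_h}$ on $\Psi_h$. Let $y$ be the sum of
$t^0_\alpha\alpha$ over $\Psi_0$ and the unbalanced blocks; it is the same for
all choices. A balanced block contributes to $\sum_\Psi t^0_\alpha\alpha$ a
vector of $L_{h-1}$ of size $O(2^{-r_h})$. We cancel it by changing the
coordinates in the earlier blocks by $O(2^{-r_h})$. This produces $t^*$ with
$\sum t^*_\alpha\alpha=y$ and $t^*_\alpha=(1+o(1))t^0_\alpha$, uniformly as
$j\to\infty$. The boxes $\prod_\alpha[t^*_\alpha/2,3t^*_\alpha/2]$ lie in
$(0,1]^\Psi$ and are disjoint for different choices.

Let $B\subset\Psi$ be a basis of $L$ containing a basis of each $L_h$. Suppose
that $y'\in L$, $|y'-y|\le2^{-j}$, and that $t_\alpha/t^*_\alpha$ is within a
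small fixed distance of $1$ for $\alpha\notin B$. Then the solution
$(t_\beta)_{\beta\in B}$ of $\sum t_\alpha\alpha=y'$ stays in the box. So each
box contributes to $\tau*u_j(y)$ at least a constant times
\[
 \prod_{\alpha\in\Psi}(t^*_\alpha)^{k_\alpha}\prod_{\beta\in B}(t^*_\beta)^{-1}
 \asymp\prod_{h=1}^m2^{-r_h(e(L_{h-1})-e(L_h))}=1 .
\]
As $\tau*u_j$ is continuous, $Q_j(L)\gtrsim j^{m_\infty}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
Consider one of the spaces $L^1$, $C^n$, $H^{s,p}$ or $B^s_{p,q}$ with
$q<\infty$, where $(s,p)=(0,1)$ and $(n,\infty)$ in the first two cases. A
compactly supported element $f$ of this space is a limit of smooth compactly
supported functions, so $2^{js}\|\Delta_jf\|_p\to0$. Conversely, a compactly
supported distribution belongs to the space if this sequence decays
geometrically. By \eqref{eq:rough}, $\mu_x$ belongs to it exactly when
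$s<s_p$. The sums in \eqref{eq:ac} are the numbers $e_1(L)$ for
$L=\Span(\Phi\cap\xi^\perp)$, and these are all the flats other than $\fa$. The
last assertion follows from \eqref{eq:exact}.
\end{proof}

\section{Thresholds and examples}\label{sec:examples}

\subsection{Constant multiplicity and the Coxeter number}

Let $R$ be irreducible and spanning, with Coxeter number $h$. Let $k$ be
constant with $\re k>0$, and let $x$ lie off the reflecting hyperplanes. Then
$|\Phi|=dh/2$. The irreducible components of a parabolic subsystem have Coxeter
numbers at most $h$, so $|\Phi\cap L|\le h\dim L/2$. Thus
$e_p(L)\ge(\frac h2\re k-1+\frac1p)\codim L$, with equality for $L=\{0\}$. For
$1\le p<\infty$, Corollary~\ref{cor:spaces} gives
\[
 \mu_x\in L^p\iff\re k>\frac2h\Bigl(1-\frac1p\Bigr),\qquad
 \mu_x\in C(\fa)\iff\re k>\frac2h .
\]
For the hexagon the proper flats are $\{0\}$ and three lines, so for $k>0$
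\[
 s_p=\min\Bigl(3k-2+\frac2p,\ 2k-1+\frac1p\Bigr).
\]
This yields the three thresholds in the introduction. A logarithmic factor
occurs exactly when $p<\infty$ and $k=1-1/p$. For instance,
$\|\Delta_j\mu_x\|_2\asymp j^{1/2}2^{-j/2}$ at $k=1/2$.

\subsection{Two multiplicities}

In type $B_d$, let $k_1$ be the multiplicity of the roots $\pm\sqrt2e_i$ and
$k_2$ that of $\pm e_i\pm e_j$. For $d=2$, regular $k$ and $x$ off the walls,
\eqref{eq:ac} becomes
\[
 \mu_x\in L^1\iff\re(k_1+2k_2)>0\ \text{ and }\ \re(2k_1+k_2)>0 .
\]
Absolute continuity therefore persists when one multiplicity has a moderately
negative real part.

For $d\ge2$, take $x=e_1$, $k_1>1$ and $k_2=1/2$. The proper flats containing
$e_1$ are coordinate subspaces and have $e_\infty=0$. Any other flat of
dimension $n$ has $e_\infty=k_1-1+n/2>0$. All inclusions between critical flats
are balanced, since $(e_1+e_i)+(e_1-e_i)\in\R e_1$. Hence
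$\|\Delta_j\mu_x\|_\infty\asymp j^{d-2}$, and every nonnegative integer occurs
as a value of $m_\infty$.

\end{document}
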